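\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\wh}{\widehat}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Mock modularity of counting functions of convex polygons from a single theta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
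We give a short proof of the theorem of Bringmann, Kaszian, and Zhou on the mock modularity of counting functions of convex planar $N$-gons. The completion is one integral of a Kudla--Millson theta function over the hyperbolic polyhedron of polygons of fixed area. Neither triangulations nor generalized error functions are needed. If degenerate polygons occur in the count, we show that their weights in the original statement need a correction, and we prove the corrected statement.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In homological mirror symmetry for elliptic curves one meets series that enumerate planar polygons with prescribed angles according to their area. These are indefinite theta series, as Polishchuk observed (see \cite{Po}). Bringmann, Kaszian, and Zhou studied their modularity for particular shapes in \cite{BKZ1} and for convex $N$-gons in \cite{BKZ}. In this paper we give a short proof of the main theorem of \cite{BKZ}.

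Fix $N\ge3$ and outer angles satisfying the positivity condition
\begin{equation}\label{pos}
\theta_1,\dots,\theta_N\in(0,\pi),\qquad \theta_1+\dots+\theta_N=2\pi .
\end{equation}
With $\varphi_k:=\theta_1+\dots+\theta_k$, the signed side lengths of closed polygons with these angles form the space
$V:=\{\lambda\in\R^N:\sum_k\lambda_ke^{-i\varphi_k}=0\}$.
Let $Q$ be the signed area and $B(x,y):=Q(x+y)-Q(x)-Q(y)$. The cone of convex polygons is $P:=V\cap[0,\infty)^N$, and we write $P^\circ$ for its interior. Under the rationality condition
\begin{equation}\label{rat}
\frac{\sin(\varphi_N-\varphi_k)\sin(\varphi_{N-1}-\varphi_j)}{\sin(\varphi_N-\varphi_j)\sin(\varphi_{N-1}-\varphi_k)}\in\Q\cup\{\infty\}\qquad(1\le j,k\le N-2)
\end{equation}
there are $\varepsilon_1,\dots,\varepsilon_N>0$ such that $Q$ and all $\lambda_k/\varepsilon_k$ are rational on the lattice
$L:=\{\lambda\in V:\lambda_k\in\varepsilon_k\Z\text{ for }k\le N-2\}$.
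We allow any such choice, in particular the one made in \cite{BKZ}. Write $e(x):=e^{2\pi ix}$, $\tau=u+iv\in\HH$, and $q:=e(\tau)$. For $\alpha,\beta\in V$ and a bounded function $\psi$ supported on $P\cup-P$, put
\begin{equation}\label{count}
\Theta_\psi(\tau):=\sum_{\lambda\in L+\alpha,\ Q(\lambda)>0}\psi(\lambda)\,q^{Q(\lambda)}e(B(\lambda,\beta)).
\end{equation}
Up to the usual factor $q^{Q(\alpha)}e(B(\alpha,\beta))$, the counting function of \cite{BKZ} at $z=\alpha\tau+\beta$ and its regularization are obtained from the first two of the weights\footnote{In \cite{BKZ}, $\chi^\reg_C$ is written as a sum of copies of a function $p_{C^\reg}$. At a polygon of positive area with $r$ vanishing sides there are $2^r$ terms, each equal to $2^{-r}$, which gives our formula. We take the relative sign of the two cones in $p_{C^\reg}$ to be the one in $p_C$, since these functions are stated there to agree for $Q>0$. The terms with $Q(\lambda)=0$, which the regularization is meant to discard, do not depend on $\tau$.}
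\[
\chi:=\one_{P^\circ}-(-1)^N\one_{-P^\circ},\qquad
\chi^\reg:=\one_{P}-(-1)^N\one_{-P},\qquad
\chi^+:=\one_{P}-(-1)^N\one_{-P^\circ}.
\]
The third is the variant in \cite[Remark 5.12]{BKZ}. We call $\alpha$ \emph{generic} if $L+\alpha$ avoids the boundaries of $P$ and $-P$. The three series then coincide.

\begin{definition}[Zagier--Zwegers; see {\cite[Definition 1.1]{BKZ}}]\label{mock}
Let $\wh\Mf^0_k=\Mf_k$ consist of the holomorphic modular forms of weight $k$, with multiplier, on subgroups of finite index in $\mathrm{SL}_2(\Z)$. For $d\ge1$, let $\wh\Mf_k^d$ consist of the real-analytic functions $\wh h$ that transform with weight $k$ and satisfy
\begin{equation}\label{depth}
\frac{\partial\wh h}{\partial\overline\tau}=\sum_j v^{r_j}\,\wh h_j\,\overline{\phi_j},\qquad \wh h_j\in\wh\Mf^{d-1}_{k+r_j},\quad \phi_j\in\Mf_{2+r_j},
\end{equation}
with a finite sum. Integrating \eqref{depth} shows inductively that $\wh h$ is the restriction to $\omega=\overline\tau$ of a holomorphic function $\wh h(\tau,\omega)$ on $\HH\times(-\HH)$. If the \emph{holomorphic part} $\lim_{t\to\infty}\wh h(\tau,\tau-it^2)$ exists, it is called a \emph{mock modular form of weight $k$ and depth at most $d$}.
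\end{definition}

This definition applies literally if $\alpha,\beta\in\Q L$. For other characteristics, modularity is understood throughout in the Jacobi sense \eqref{jacobi}, in which the group also acts on $(\alpha,\beta)$.

\begin{theorem}\label{main}
Assume \eqref{pos} and \eqref{rat}, and let $\alpha,\beta\in V$.
\begin{enumerate}
\item If $\alpha$ is generic, then $\Theta_{\chi^\reg}$ is a mock modular form of weight $\frac N2-1$ and depth at most $N-3$.
\item For every $\alpha$, the series $\Theta_{\chi^+}$, that is, $\Theta_{\chi^\reg}$ without its terms on the boundary of $-P$, is a linear combination of mock modular forms of weight at most $\frac N2-1$ and depth at most $N-3$.
\end{enumerate}
\end{theorem}

The holomorphic part is defined in \cite{BKZ} by reference to Theorem 5.2 there, whose hypothesis forces $\alpha$ to be generic. Wherever that definition applies, part (1) therefore gives \cite[Theorem 1.2]{BKZ}, with a single form in place of a linear combination. For the remaining $\alpha$, part (2) differs from the printed statement by the omitted boundary terms. Some such change is unavoidable.

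\begin{proposition}\label{false}
For the pentagon of \cite[Example 5.13]{BKZ} there are $\alpha,\beta\in\Q L$ such that neither $\Theta_{\chi^\reg}$ nor $\Theta_\chi$ is a linear combination of mock modular forms, whatever their weights and depths.
\end{proposition}

The proof in \cite{BKZ} classifies the isotropic rays of $P$, triangulates $P$, and completes each piece by generalized error functions \cite{ABMP} for a deformation of $Q$. The earlier work of Westerholt-Raum \cite{WR} on simplicial cones with isotropic edges also rests on estimates for such functions. We write down the completion at once:
\begin{equation}\label{intro}
\int_\Pi\ \sum_{\lambda\in L+\alpha}g_{N-3}\big(\sqrt{2v}\,B(\lambda,w)\big)\,e\big(\overline\tau Q(\lambda)+B(\lambda,\beta)\big)\,dw,
\qquad g_m(s):=\Big(\frac{-1}{2\pi}\frac{d}{ds}\Big)^me^{-\pi s^2}.
\end{equation}
Here $\Pi$ is the set of convex polygons of area $\frac12$, which is a hyperbolic polyhedron by Bavard and Ghys \cite{BG}. The integral is modular because the integrand is. Its holomorphic part comes from the concentration of a Gaussian, and its depth from the divergence theorem.

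The integrand is the theta form of Kudla and Millson \cite{KM}. The idea of completing indefinite theta series by integrating this form over a cell is due to Kudla \cite{Ku} and Funke--Kudla \cite{FK1,FK2}. They treat compact cells, evaluate the integrals as generalized error functions, and compute shadows and scaling limits. Poisson summation at the cusps is used as in \cite{Fu,FM}. Our point is that in signature $(1,m)$, where the form has top degree, the integral need not be evaluated, so the shape of the polyhedron plays no role. The only result on modular forms that we quote for Theorem \ref{main} is the classical transformation law of theta series.

\begin{example}
For $N=4$, the set $\Pi$ is a geodesic segment $w(r)$, parametrized by arc length. With $y=\sqrt{2v}\,B(\lambda,w'(r))$, the term of $\lambda$ in \eqref{intro} is $q^{Q(\lambda)}e(B(\lambda,\beta))\,e^{-\pi y^2}dy$. Integrating it gives the difference of two error functions found by Zwegers \cite{Zw}.
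\end{example}

Section \ref{area} contains the facts about polygons that we use. Section \ref{conv} gives the estimate behind all convergence statements, and Section \ref{tools} the properties of the integrand. Theorem \ref{main} is proved in Section \ref{modularity}. Proposition \ref{false}, which is not needed for it, is proved in Appendix \ref{app}.

\section{The area form of convex polygons}\label{area}

The signature below is well known \cite{BG}. We prove it by the classical deformation argument from the theory of mixed volumes.

\begin{lemma}\label{polygon}
Assume \eqref{pos}. Then $Q$ has signature $(1,N-3)$, the set $P^\circ$ is non-empty, and $Q>0$ on $P^\circ$. If \eqref{rat} holds, then numbers $\varepsilon_k$ as in the introduction exist.
\end{lemma}

\begin{proof}
For $\rho\in\R^N$, draw the lines with directions $u_k:=e^{-i\varphi_k}$ at signed distances $\rho_k$ from the origin. They bound a closed polygon with side lengths $\lambda=M\rho$, where
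\[
\lambda_k=\frac{\rho_{k-1}-\rho_k\cos\theta_k}{\sin\theta_k}+\frac{\rho_{k+1}-\rho_k\cos\theta_{k+1}}{\sin\theta_{k+1}}\qquad(k\bmod N).
\]
Its signed area is $\frac12\sum_k\rho_k\lambda_k=\frac12\rho^TM\rho$. The kernel of the symmetric matrix $M$ corresponds to concurrent lines, so it has dimension two. Hence $M$ has image $V$, and its signature is constant on the convex set \eqref{pos}. If all $\theta_k$ equal $\theta=\frac{2\pi}N$, then $M$ is circulant with eigenvalues $2(\cos j\theta-\cos\theta)/\sin\theta$ for $j\bmod N$, of which exactly one is positive. This gives the signature. Taking $\rho=(1,\dots,1)$ makes all $\lambda_k$ positive. Any polygon with positive sides and angles \eqref{pos} is convex, so it has positive area.

Write $u_k=a_ku_{N-1}+b_ku_N$, so that $a_k/b_k=-\sin(\varphi_N-\varphi_k)/\sin(\varphi_{N-1}-\varphi_k)$. By \eqref{rat}, the finite non-zero ratios $a_k/b_k$ are rational multiples of one another. Thus suitable multiples of $u_{N-1}$ and $u_N$ span a plane lattice $\Lambda$ of covolume one that contains a positive multiple $\varepsilon_ku_k$ of each $u_k$. For $\lambda\in L$ all side vectors $\lambda_ku_k$ lie in $\Q\Lambda$, the last two because the polygon closes. So all $\lambda_k/\varepsilon_k$ and the area are rational.
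\end{proof}

\section{Convergence of theta functions on Lorentzian cones}\label{conv}

Until the end of Subsection \ref{cones}, $(V,Q)$ is any real quadratic space of signature $(1,m)$ with $m\ge0$, and $L$ is a lattice on which $Q$ is rational. The cone $P$ has non-empty interior, is generated by finitely many vectors of $L$, and lies in one half of $\{Q\ge0\}$. By Lemma \ref{polygon}, this includes the polygons, with $m=N-3$. If a face $F$ of $P$ contains a vector with $Q>0$, then it satisfies the same assumptions in its span $V_F$. Implied constants may depend on these data and on $\alpha,\beta$.

\subsection{Cusps}
Let $\D$ be the sheet of $\{B(w,w)=1\}$ that meets $P$. With the metric $-B$ it is hyperbolic $m$-space. We write $dw$ for its volume element (a unit mass if $m=0$) and set $\Pi:=P\cap\D$. For $x\in V$ and $w\in\D$ put
\[
s:=B(x,w),\qquad X:=x-sw,\qquad R:=-B(X,X)=s^2-2Q(x),\qquad \|x\|_w^2:=s^2+R.
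\]
Since $X$ lies in the negative definite space $w^\perp$, we have $R\ge0$, and $\|\cdot\|_w$ is a Euclidean norm. We also fix a norm $\|\cdot\|$ on $V$.

Let $f_1,\dots,f_\ell\in L$ be the primitive generators of the edges of $P$. As $Q(f_i)\ge0$, we have $\|f_i\|_w\le\sqrt2B(f_i,w)$. Hence
\begin{equation}\label{CS}
|B(x,f_i)|\le\sqrt2\,\|x\|_w\,B(f_i,w),\qquad \|x\|\ll\|x\|_w\|w\|.
\end{equation}
The first inequality is Cauchy--Schwarz, and the second follows because the $f_i$ span $V$. In particular $B(f_i,f_j)\le2B(f_i,w)B(f_j,w)$, where the left side is positive unless $f_i=f_j$ is isotropic. So for small $\eta_0$ the \emph{cusps}
\[
U_f:=\{w\in\Pi:B(f,w)<\eta_0\}\qquad(f=f_1,\dots,f_\ell)
\]
are disjoint, and empty unless $Q(f)=0$. From now on $f$ denotes an isotropic generator, and on $U_f$ we write $\eta:=B(f,w)$. If $w=\sum a_if_i\in\Pi$ with $a_i\ge0$, then $\sum a_iB(f_i,w)=1$, so $\|w\|\ll1/\min_iB(f_i,w)$. Therefore $\Pi_0:=\Pi\setminus\bigcup_fU_f$ is compact and
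\begin{equation}\label{height}
\|w\|\asymp\eta^{-1}\quad\text{on }U_f,
\end{equation}
the lower bound being \eqref{CS} with $x=f$.

Consider the upper half-space model with $f$ at infinity and height $1/\eta$. The facets of $\Pi$ through $f$ are vertical and the others lie on hemispheres. Moreover $\Pi$ projects onto the convex hull of the projections of its other vertices. For small $\eta_0$, the cusp $U_f$ is thus a vertical prism over a compact polytope, of volume $c_f$ say. Hence
\begin{equation}\label{vol}
\text{the slice of $U_f$ at $\eta$ has volume }c_f\eta^{m-1},\quad\text{and $dw$ projects to }c_f\eta^{m-2}d\eta .
\end{equation}

\subsection{The basic estimate}
Call $(\lambda,w)\in(L+\alpha)\times\Pi$ \emph{singular} if $w\in U_f$ and $B(\lambda,f)=0$ for some $f$, and \emph{regular} otherwise. Since $Q\le0$ on $f^\perp$, every pair with $Q(\lambda)>0$ is regular.

\begin{lemma}\label{estimate}
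For regular pairs with $\lambda\ne0$ we have $\|\lambda\|_w^2\gg\|\lambda\|+\|w\|$.
\end{lemma}

\begin{proof}
We claim that $\|\lambda\|_w\gg\|w\|$. On $\Pi_0$ this holds by compactness. On $U_f$, the non-zero number $B(\lambda,f)$ lies in a coset of the cyclic group $B(L,f)$, so \eqref{CS} and \eqref{height} give $\|\lambda\|_w\gg\eta^{-1}\gg\|w\|$. Now $\|\lambda\|_w^2\gg\|\lambda\|_w\|w\|\gg\|\lambda\|$ by \eqref{CS}, and $\|\lambda\|_w^2\gg\|w\|^2\gg\|w\|$.
\end{proof}

\begin{corollary}
The series \eqref{count} converges absolutely and locally uniformly on $\HH$.
\end{corollary}

\begin{proof}
Take $w\in\Pi$ proportional to $\lambda$. Then $2Q(\lambda)=\|\lambda\|_w^2\gg\|\lambda\|$.
\end{proof}

\section{Tools for the theta integral}\label{tools}

\subsection{The kernel}
Write $g_m(s)=H_m(s)e^{-\pi s^2}$. The Hermite polynomial $H_m$ is monic of degree $m$, has parity $(-1)^m$, and satisfies
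\begin{equation}\label{hermite}
H_m=sH_{m-1}-\tfrac1{2\pi}H_{m-1}',\qquad H_m'=mH_{m-1}.
\end{equation}
The Kudla--Millson kernel is
\[
p(x,w):=H_m(s)e^{-\pi R}.
\]
Let $\mathcal E$ be the Euler operator and $\Delta$ the Laplacian of $B$, both acting on $x$. For $Q(x)>0$, give $x^\perp$ the Euclidean norm $|y|^2=-B(y,y)$ and the probability measure $e^{-\pi|y|^2}dy$. The \emph{solid angle} $\sigma_P(x)$ is the probability that $x+\delta y\in P$ for all small $\delta>0$. It equals $1$ on $P^\circ$ and $0$ outside $P$. Put
\[
\chi_P(x):=\sigma_P(x)+(-1)^m\sigma_P(-x).
\]

\begin{lemma}\label{kernel}
The following hold.
\begin{enumerate}
\item We have $(\mathcal E-\frac1{2\pi}\Delta)p=0$.
\item If $m\ge1$, then $\mathcal Ep=-\dv\big(H_{m-1}(s)e^{-\pi R}X\big)$, with $X$ viewed as a vector field on $\D$.
\item The function $|p|e^{\pi R/2}$ is bounded for $Q(x)\le\frac12$. Its integral over $\D$ is bounded for $Q(x)\ge\frac12$.
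\item If $Q(x)>0$, then $\int_\Pi p(tx,w)\,dw\to\chi_P(x)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In orthonormal coordinates $y_1,\dots,y_m$ on $w^\perp$ we have $R=\sum y_j^2$ and $\Delta=\partial_s^2-\sum\partial_{y_j}^2$. By \eqref{hermite}, $s\partial_s-\frac1{2\pi}\partial_s^2$ multiplies $H_m$ by $m$. Each of the $m$ operators $y_j\partial_{y_j}+\frac1{2\pi}\partial_{y_j}^2$ multiplies $e^{-\pi y_j^2}$ by $-1$.

(2) The covariant derivative of $X$ along a tangent vector $T$ is $-sT$, so $\dv X=-ms$. Also $X(s)=B(x,X)=-R$, and hence $X(R)=-2sR$. By \eqref{hermite}, the divergence in question equals
\[
\big(-msH_{m-1}-RH_{m-1}'+2\pi sRH_{m-1}\big)e^{-\pi R}=-\big(sH_m'-2\pi RH_m\big)e^{-\pi R}=-\mathcal Ep.
\]

(3), (4) If $Q(x)\le\frac12$, then $s^2\le R+1$, which gives the first bound. Otherwise we may assume by parity that $x=rw_0$ with $w_0\in\D$ and $r\ge1$. Parametrize $\D$ by $w=(\sqrt{r^2+|y|^2}\,w_0+y)/r$ with $y\in w_0^\perp$. Then $s=\sqrt{r^2+|y|^2}$, $R=|y|^2$, and
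\[
p(x,w)\,dw=\frac{H_m(s)}{r^{m-1}s}\,e^{-\pi|y|^2}dy .
\]
The fraction is $O((1+|y|)^m)$ uniformly in $r\ge1$, which gives the second bound. It tends to $1$ as $r\to\infty$. Since $w\in\Pi$ if and only if $w_0+y/s\in P$, dominated convergence gives (4).
\end{proof}

\subsection{The transformation law}
We use the following form of Vign\'eras' theorem \cite{Vi}.

\begin{theorem}\label{vig}
Let $\Phi$ be a function on $V$ such that $\Phi e^{-\pi Q}$ is a Schwartz function and $(\mathcal E-\frac1{2\pi}\Delta)\Phi=0$. Then
$T_{\alpha,\beta}(\tau):=e(-\frac12B(\alpha,\beta))\sum_{\lambda\in L+\alpha}\Phi(\sqrt{2v}\lambda)q^{Q(\lambda)}e(B(\lambda,\beta))$ satisfies
\begin{equation}\label{jacobi}
T_{\alpha,\beta}(\gamma\tau)=\nu(\gamma)(c\tau+d)^{\frac{m+1}2}\,T_{a\alpha+c\beta,\,b\alpha+d\beta}(\tau)\qquad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma,
\end{equation}
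where the congruence subgroup $\Gamma$ and the multiplier $\nu$ depend only on $(L,Q)$.
\end{theorem}

Shifting $\alpha$ and $\beta$ by vectors of a suitable sublattice of $L$ changes $T_{\alpha,\beta}$ only by a phase that is independent of $\Phi$ and $\tau$. For $\alpha,\beta\in\Q L$, the law \eqref{jacobi} therefore gives ordinary modularity on a smaller congruence subgroup.

\subsection{Sums along isotropic lines}
We group the vectors of $(L+\alpha)\cap f^\perp$ into classes $\lambda+\Z f$, on each of which $Q$ is constant. The set $L_f$ of these classes is empty or a shifted lattice in $f^\perp/\R f$, a negative definite space of dimension $m-1$. Put $\delta_f:=1$ if $B(f,\beta)\in\Z$ and $\delta_f:=0$ otherwise.

\begin{lemma}\label{poisson}
Let $g(s)$ be a polynomial times $e^{-\pi s^2}$. Uniformly for $\lambda\in f^\perp$, $w\in U_f$, and $t\neq0$ in a closed subsector of $|\arg t|<\frac\pi4$, we have
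\[
\sum_{\mu\in\lambda+\Z f}g(tB(\mu,w))\,e(B(\mu,\beta))=\frac{\delta_f\,e(B(\lambda,\beta))}{t\eta}\int_\R g+O(|t|\eta).
\]
\end{lemma}

\begin{proof}
By Poisson summation, the left side equals
\[
\frac{e(B(\lambda,\beta))}{t\eta}\sum_{\xi\in\Z-B(f,\beta)}e\Big(\frac{\xi B(\lambda,w)}\eta\Big)\,\mathcal Fg\Big(\frac\xi{t\eta}\Big),
\]
where the Fourier transform $\mathcal Fg$ is again a polynomial times $e^{-\pi s^2}$. The main term is the one with $\xi=0$. The rest is bounded for $|t|\eta\ge1$ and decays exponentially as $|t|\eta\to0$.
\end{proof}

\section{Modularity of the counting functions}\label{modularity}

\subsection{Polyhedral cones of signature $(1,m)$}\label{cones}
For $(\tau,\omega)\in\HH\times(-\HH)$ let $t:=\sqrt{-i(\tau-\omega)}$, so that $|\arg t|<\frac\pi4$, and $t=\sqrt{2v}$ if $\omega=\overline\tau$. Below, $s$, $X$, and $R$ refer to the pair $(\lambda,w)$. Define
\begin{equation}\label{theta}
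\vartheta(w):=\sum_{\lambda\in L+\alpha}p(t\lambda,w)\,q^{Q(\lambda)}e(B(\lambda,\beta))=\sum_{\lambda\in L+\alpha}g_m(ts)\,e\big(\omega Q(\lambda)+B(\lambda,\beta)\big)
\end{equation}
and $\wh\Theta_P(\tau,\omega):=\int_\Pi\vartheta(w)\,dw$. The two sums agree termwise because $R=s^2-2Q(\lambda)$.

\begin{theorem}\label{cone}
For all $\alpha,\beta\in V$, the function $\wh\Theta_P(\tau,\overline\tau)$ lies in $\wh\Mf^m_{(m+1)/2}$. Its holomorphic part is $\Theta_{\chi_P}+\kappa$, with a constant $\kappa$ that vanishes for generic $\alpha$.
\end{theorem}

\begin{proof}
\emph{Convergence and modularity.} The terms of \eqref{theta} have absolute value $|H_m(ts)|e^{-\pi(vs^2+|\operatorname{Im}\omega|R)}$. By Lemma \ref{estimate}, the regular ones are $O(e^{-c(\|\lambda\|+\|w\|)})$ for some $c>0$, and this bound is summable in $\lambda$ and integrable over $\D$. If there is a cusp, then $m\ge1$ and $\int g_m=0$. By Lemma \ref{poisson}, the singular terms on $U_f$ then add up to
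\begin{equation}\label{sing}
O\Big(|t|\eta\sum_{\lambda\in L_f}e^{2\pi|\operatorname{Im}\omega|Q(\lambda)}\Big),
\end{equation}
and $\eta$ is integrable over $U_f$ by \eqref{vol}. These bounds are locally uniform in $(\tau,\omega)$, so $\wh\Theta_P$ is holomorphic. For each $w$, Theorem \ref{vig} applies to $p(\cdot,w)$, by Lemma \ref{kernel} (1) and since $pe^{-\pi Q}=H_m(s)e^{-\pi(s^2+R)/2}$. Integrating \eqref{jacobi} over $\Pi$ shows that $\wh\Theta_P(\tau,\overline\tau)$ transforms with weight $\frac{m+1}2$.

\smallskip
\emph{Holomorphic part.} Fix $\tau$ and let $\omega=\tau-it^2$ with $t\to\infty$. For $t^2\ge4v$ we have
\[
\big|p(t\lambda,w)q^{Q(\lambda)}\big|\le|p(t\lambda,w)|\,e^{\pi t^2R/2}\,e^{-\pi v\|\lambda\|_w^2}.
\]
By Lemmas \ref{estimate} and \ref{kernel} (3), the integral of this over those $w$ for which $(\lambda,w)$ is regular is $O(e^{-c\|\lambda\|})$, uniformly in $t$. For the regular pairs we may thus take the limit one $\lambda$ at a time. The $\lambda$ with $Q(\lambda)>0$ give $\Theta_{\chi_P}$, by Lemma \ref{kernel} (4). If $Q(\lambda)\le0$ and $\lambda\ne0$, then $R>0$, so the integrand tends to $0$; it is dominated by $O(e^{-c\|w\|})$, so the integral does too. If $0\in L+\alpha$, it contributes the constant $H_m(0)\operatorname{vol}(\Pi_0)$.

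Among the singular terms on $U_f$, the classes with $Q(\lambda)<0$ contribute $o(1)$, by the bound \eqref{sing} restricted to them. There is at most one other class, and it lies in $\R f$. Its sum is a function $G(t\eta)$ of $t\eta$ alone, so it contributes $c_f\int_0^{\eta_0}G(t\eta)\eta^{m-2}d\eta$. Here $G(a)=O(a)$ by Lemma \ref{poisson}, and $G(a)$ tends exponentially fast to $g_m(0)$ or $0$ as $a\to\infty$. For $m\ge2$ the integral has a limit by dominated convergence. For $m=1$ we have $g_1(0)=0$, and the integral tends to $\int_0^\infty G(a)\frac{da}a$. These limits do not depend on $\tau$. Finally, constants arise only if $L+\alpha$ contains $0$ or meets a line $\R f$, and then $\alpha$ is not generic.

\smallskip
\emph{Depth.} We use induction on $m$. For $m=0$, $\wh\Theta_P$ is a unary theta function of weight $\frac12$. Let $m\ge1$ and $\omega=\overline\tau$. The first sum in \eqref{theta} depends on $\overline\tau$ only through $t$, and $\partial t/\partial\overline\tau=\frac i{2t}$. So Lemma \ref{kernel} (2) gives
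\[
\frac{\partial\vartheta}{\partial\overline\tau}=-\frac i{2t}\dv Y,\qquad Y:=\sum_{\lambda\in L+\alpha}g_{m-1}(ts)\,e\big(\overline\tau Q(\lambda)+B(\lambda,\beta)\big)X .
\]
Cut off each cusp along its slice at $\eta$, and call the resulting compact region $\Pi(\eta)$. Let $n$ be its outer unit normal, and note that $B(X,n)=B(\lambda,n)$. The integrals of $\vartheta$ over $\Pi(\eta)$ are holomorphic in $(\tau,\omega)$ and converge locally uniformly, so their derivatives converge as well. The divergence theorem for the metric $-B$ now yields
\[
\frac{\partial\wh\Theta_P}{\partial\overline\tau}=\frac i{2t}\lim_{\eta\to0}\int_{\partial\Pi(\eta)}B(Y,n).
\]

On a facet $F$ of $P$ that meets $\D$, the vector $n$ is constant, and $V=V_F\oplus\R n$ is a rational orthogonal splitting. Hence $L+\alpha$ is a finite disjoint union of sets $A_j\oplus A_j'$, where $A_j$ is a coset of $L\cap V_F$ in $V_F$ and $A_j'$ is a coset of $L\cap\R n$ in $\R n$. On $F$ the sum therefore factors:
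\[
B(Y,n)=\sum_j\vartheta_{F,j}(w)\,\overline{\phi_{F,j}},\qquad \phi_{F,j}:=\sum_{\mu\in A_j'}B(\mu,n)\,q^{-Q(\mu)}e(-B(\mu,\beta)).
\]
Here $\phi_{F,j}$ is a unary theta function of weight $\frac32$, and $\vartheta_{F,j}$ is the series \eqref{theta} for $V_F$, $A_j$, and the projection of $\beta$. By induction, its integral $\wh\Theta_{F,j}$ over $F\cap\D$ lies in $\wh\Mf^{m-1}_{m/2}$.

On the slice of $U_f$ we have $n=f/\eta-w$. Since $|B(\lambda,n)|\le\|\lambda\|_w$, the regular terms tend to $0$ by Lemma \ref{estimate} and \eqref{height}. In the singular terms $B(\lambda,n)=-s$. We apply Lemma \ref{poisson} to $g(s)=sg_{m-1}(s)$, whose integral is $\frac1{2\pi}$ for $m=2$ and $0$ otherwise. By \eqref{vol}, these terms contribute
\[
c_f\eta^{m-1}\Big(-\frac{\delta_{m,2}}{2\pi t^2\eta}\,\overline{\phi_f}+O(\eta)\Big),\qquad \phi_f:=\delta_f\sum_{\lambda\in L_f}q^{-Q(\lambda)}e(-B(\lambda,\beta)).
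\]
For $m=2$, $\phi_f$ is a unary theta function of weight $\frac12$. Altogether
\[
\frac{\partial\wh\Theta_P}{\partial\overline\tau}=\frac{i}{2\sqrt{2v}}\sum_{F,j}\wh\Theta_{F,j}\,\overline{\phi_{F,j}}-\frac{i\,\delta_{m,2}}{4\pi(2v)^{3/2}}\sum_fc_f\,\overline{\phi_f}.
\]
This is \eqref{depth} with $d=m$, where $r_j=-\frac12$ in the first sum and $r_j=-\frac32$ in the second.
\end{proof}

\subsection{Convex polygons}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Theorem \ref{cone} with $m=N-3$. For generic $\alpha$ we have $\kappa=0$, and $\chi_P=\chi^\reg$ at every term of \eqref{count}.

(2) Call $J\subseteq\{1,\dots,N\}$ \emph{admissible} if it is the set of vanishing sides of some $\lambda\in P$ with $Q(\lambda)>0$. The other sides then span the plane, so the coordinates indexed by $J$ are linearly independent on $V$. Hence subsets of admissible sets are admissible, and the face $F_J$ on which these coordinates vanish spans a space $V_J$ of signature $(1,m-|J|)$. Extend $\chi_{F_J}$ by zero outside $V_J$. The set $(L+\alpha)\cap V_J$ is empty or a coset of $L\cap V_J$. By Theorem \ref{cone}, $\Theta_{\chi_{F_J}}$ is therefore a mock modular form of weight $\frac{N-2-|J|}2$ and depth at most $N-3-|J|$, plus a constant, which has weight $0$. It remains to write $\chi^+$ on $\{Q>0\}$ as a linear combination of the $\chi_{F_J}$.

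Let $\lambda\in P$ have positive area and set of vanishing sides $Z$. Only the $J\subseteq Z$ contribute at $\pm\lambda$. For these, $\sigma_{F_J}(\lambda)$ is the probability that a Gaussian vector $y\in V_J\cap\lambda^\perp$ has $y_k>0$ for all $k\in Z\setminus J$. This event involves only the projection of $y$ to $V_J\cap V_Z^\perp$. So its probability is a number $\sigma(J,Z)$ independent of $\lambda$, with $\sigma(Z,Z)=1$. Replacing $y$ by $-y$ and using inclusion--exclusion gives Sommerville's relation \cite{So}
\[
\sigma(J,Z)=\sum_{J\subseteq K\subseteq Z}(-1)^{|K|-|J|}\sigma(J,K).
\]
Define $a_J$ recursively by $\sum_{J\subseteq K}a_J\sigma(J,K)=1$ for all admissible $K$. Then $\sum_Ja_J\chi_{F_J}$ equals $1$ at $\lambda$, and at $-\lambda$ it equals
\[
\sum_{J\subseteq Z}(-1)^{m-|J|}a_J\,\sigma(J,Z)=(-1)^m\sum_{K\subseteq Z}(-1)^{|K|}.
\]
This is $-(-1)^N$ if $Z=\emptyset$ and $0$ otherwise. These are the values of $\chi^+$.
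\end{proof}

\appendix
\section{The weights of degenerate polygons}\label{app}

On a face of odd codimension, $\chi^\reg$ has the opposite parity to the one in Theorem \ref{cone}. This is not taken into account in \cite[Corollary 5.6]{BKZ}, and we show that it can destroy mock modularity. Let $\K$ be the field of meromorphic functions on $\HH$ that continue meromorphically across all but finitely many real points.

\begin{lemma}\label{rank}
Let $h$ be a linear combination of mock modular forms. Then, for some $\Gamma$ of finite index, the functions $h\circ\gamma$ with $\gamma\in\Gamma$ span a finite-dimensional space over $\K$.
\end{lemma}

\begin{proof}
We may assume that $h$ is the holomorphic part of a single $\wh h$. Let the $\wh h_j$ be $\wh h$ and the finitely many completions that arise by applying \eqref{depth} repeatedly, and let all of them transform under $\Gamma$. Fix $\omega_0\in-\HH$. Repeated integration of \eqref{depth} gives
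\[
\wh h(\tau,\omega)=\sum_jI_j(\tau,\omega)\,\wh h_j(\tau,\omega_0).
\]
Here $I_j$ is a linear combination of iterated integrals from $\omega_0$ to $\omega$ of forms $(\tau-\zeta)^r\overline{\phi(\overline\zeta)}\,d\zeta$, with $\phi$ modular. At $i\infty$, each $\phi$ is constant up to an exponentially small error. By induction on the number of integrations, as $\omega\to-i\infty$ in a vertical strip, $I_j$ is an exponentially small error plus a finite sum of terms $C(\tau)(\tau-\omega)^a\log^b(\tau-\omega)$. The coefficients $C$ are holomorphic for $\operatorname{Im}\tau>\operatorname{Im}\omega_0$, since the paths can be kept in $\operatorname{Im}\zeta\le\operatorname{Im}\omega_0$.

The limit $h(\tau)$ must be the total coefficient for $a=b=0$. So $h$ lies in the $\K$-span of the $\wh h_j(\cdot,\omega_0)$, for every $\omega_0$. Apply this with $\gamma\omega_0$ and evaluate at $\gamma\tau$. By modularity, $\wh h_j(\gamma\tau,\gamma\omega_0)$ is a $\K$-multiple of $\wh h_j(\tau,\omega_0)$. Hence every $h\circ\gamma$ lies in the $\K$-span of the $\wh h_j(\cdot,\omega_0)$.
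\end{proof}

\begin{proof}[Proof of Proposition \ref{false}]
The pentagon has $\theta_1=\dots=\theta_4=\frac\pi3$ and $\theta_5=\frac{2\pi}3$ (the value of $\theta_4$ is misprinted in \cite{BKZ}). Measuring lengths in units of $\varepsilon_k=\sin(\frac\pi3)^{-1/2}$, we have
\[
\lambda_4=\lambda_1+\lambda_2,\qquad\lambda_5=\lambda_2+\lambda_3,\qquad Q(\lambda)=\lambda_4\lambda_5-\tfrac12\lambda_2^2 .
\]
Take $(\alpha_1,\alpha_2,\alpha_3)=(\frac12,0,\frac12)$ and $\beta=0$. Then only $\lambda_2$ can vanish on $L+\alpha$. At the points of $\pm P$ where it does, $\chi$, $\chi_P$, and $\chi^\reg$ equal $0$, $\frac12$, and $1$. Let $d(n)$ be the number of divisors of $n$ and $S(\tau):=\sum_{n\ge1}d(n)q^n$. Then
\[
\Theta_{\chi^\reg}-\Theta_{\chi_P}=\Theta_{\chi_P}-\Theta_\chi=D,\qquad D(\tau):=\sum_{n\ge1\text{ odd}}d(n)q^{n/4}=S(\tfrac\tau4)-2S(\tfrac\tau2)+S(\tau).
\]
By Theorem \ref{cone}, it suffices to show that $D$ violates the conclusion of Lemma \ref{rank}.

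By the P\'olya--Carlson theorem \cite{Ca}, a power series with integer coefficients and radius of convergence one is rational or has the unit circle as natural boundary. The coefficients of $D$ are unbounded and $o(n)$, which is impossible for a rational function. So $D$ continues across no real interval.

By \cite[Theorem 1]{BC}, $S(\tau)-\tau^{-1}S(-1/\tau)$ continues holomorphically across the positive real axis. Since $\overline{S(-\overline\tau)}=S(\tau)$, the function $S(\tau)+\tau^{-1}S(-1/\tau)$ continues across the negative one. Thus
\[
S(\gamma\tau)-\sgn(cx+d)(c\tau+d)S(\tau)
\]
continues across all but finitely many $x\in\R$ if $\gamma$ is one of the two standard generators of $\mathrm{SL}_2(\Z)$. By the cocycle relation this holds for all $\gamma$. The same then holds for $D$ and $\gamma\in\Gamma(4)$.

Given $\Gamma$, choose infinitely many $\gamma_j\in\Gamma\cap\Gamma(4)$ with $c_j>0$ and distinct $x_j:=-d_j/c_j$. Suppose that $\sum_jA_j(\tau)(c_j\tau+d_j)^{-1}D(\gamma_j\tau)=0$ is a finite relation with $A_j\in\K$. For all but finitely many $x$, the product of $D$ and $\sum_j\sgn(x-x_j)A_j$ then continues meromorphically across $x$, so the second factor vanishes identically. Comparing points $x$ on the two sides of $x_j$ gives $A_j=0$. Hence the $D\circ\gamma_j$ are linearly independent over $\K$.
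\end{proof}

\end{document}
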